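\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\title[Bubbling points for critical fast diffusion]{Bubbling points and extinction rates for the fast diffusion equation with critical exponent and Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study $w_\tau=\Delta w^{\frac{n-2}{n+2}}$ with zero boundary values in an arbitrary smooth bounded domain of $\R^n$, $n\ge3$. Sire, Wei and Zheng constructed solutions that bubble at given points $q_1,\dots,q_k$ when the associated Green matrix is positive definite. We prove that a solution bubbling at these points exists if and only if the matrix is positive semidefinite. Our solutions have the extinction rate
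$$\|w(\cdot,\tau)\|_{L^\infty}=\gamma_0(T-\tau)^{\frac{n+2}4}|\ln(T-\tau)|^{\frac{n+2}{2N}}(1+o(1)),$$
where $N=n-2+d$ and $d$ is the order of vanishing of the least eigenvalue of the matrix. We show that $d\le2$ always, and that no smaller $N$ is possible at these points. For every integer $\ell\ge3$ we also find a domain in which $N=n+2-4/\ell$ occurs, so each dimension has infinitely many extinction rates.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout the paper $\Omega\subset\R^n$ is a smooth bounded connected domain, $n\ge3$ and $m=\frac{n-2}{n+2}$. We are concerned with nonnegative solutions of
\begin{equation}\label{fde}
\begin{cases}
w_\tau=\Delta w^m&\text{in }\Omega\times(0,\infty),\\
w=0&\text{on }\partial\Omega\times(0,\infty),\\
w(\cdot,0)=w_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $0\not\equiv w_0^m\in H^1_0\cap L^\infty(\Omega)$. Such a solution is positive up to a finite extinction time $T$ and zero afterwards.

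For exponents between $\frac{n-2}{n+2}$ and $1$, solutions become separable as $\tau\to T$; see Berryman and Holland \cite{BH}, and Bonforte and Figalli \cite{BF} for sharp rates. At the critical exponent they may concentrate instead. Galaktionov and King \cite{GK} found by matched expansions that radial solutions in a ball have the rate
\begin{equation}\label{rate}
\|w(\cdot,\tau)\|_{L^\infty(\Omega)}=\gamma_0(T-\tau)^{\frac{n+2}4}|\ln(T-\tau)|^{\frac{n+2}{2N}}(1+o(1)),\qquad\gamma_0>0,
\end{equation}
with $N=n-2$. Sire, Wei and Zheng \cite{SWZ} constructed solutions with this rate in general domains, concentrating at any $k$ points for which the matrix \eqref{matrix} below is positive definite. Jin and Xiong proved a bubble decomposition along sequences of times \cite{JX1}. They then showed \cite{JX2} that, below the energy of two bubbles, a solution either becomes separable or forms one bubble with $N=n-2$. Jin, Xiong and Zhou \cite{JXZ} recently obtained gradient inequalities near sums of bubbles. Our aim is to determine exactly at which points bubbling can take place, with no nondegeneracy assumption on the domain or on the points.

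Let $\alpha_n=(n(n-2))^{\frac{n-2}4}$ and $\Gamma(x)=\alpha_n|x|^{2-n}$. Let $H(\cdot,y)$ be the harmonic function in $\Omega$ with boundary values $\Gamma(\cdot-y)$, and put $G(x,y)=\Gamma(x-y)-H(x,y)$. For a $k$-tuple $q=(q_1,\dots,q_k)$ of distinct points of $\Omega$, define the symmetric matrix $\G(q)$ by
\begin{equation}\label{matrix}
\G_{jj}(q)=H(q_j,q_j),\qquad \G_{ij}(q)=-G(q_i,q_j)\quad(i\ne j).
\end{equation}
By the Perron--Frobenius theorem its least eigenvalue $\rho(q)$ is simple, hence smooth in $q$, and has a positive eigenvector. When $\rho(q)\ge0$ we set
$$
d(q)=\begin{cases}0&\text{if }\rho(q)>0,\\ 1&\text{if }\rho(q)=0,\ \nabla\rho(q)\ne0,\\ 2&\text{if }\rho(q)=0,\ \nabla\rho(q)=0.\end{cases}
$$
Write $U_{\mu,\xi}(x)=\alpha_n\big(\frac{\mu}{\mu^2+|x-\xi|^2}\big)^{\frac{n-2}2}$. Subtracting the harmonic extension of its boundary values gives
$$PU_{\mu,\xi}=U_{\mu,\xi}-\mu^{\frac{n-2}2}H(\cdot,\xi)+O(\mu^{\frac{n+2}2}).$$
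We say that $w$ \emph{bubbles at $q$} if there are functions $\tilde\mu_j(\tau)\to0$ and $\tilde\xi_j(\tau)\to q_j$ such that
\begin{equation}\label{def}
\Big(\frac{n+2}{4(T-\tau)}\Big)^{\frac{n-2}4}w^m(\cdot,\tau)-\sum_{j=1}^kU_{\tilde\mu_j,\tilde\xi_j}\to0\quad\text{in }L^{\frac{2n}{n-2}}(\Omega)\text{ as }\tau\to T^-.
\end{equation}
Nothing is assumed about the decay or the ratios of the $\tilde\mu_j$.

\begin{theorem}\label{t1}
Let $n\ge3$, $T>0$, and let $q_1,\dots,q_k\in\Omega$ be distinct. Problem \eqref{fde} has a solution with extinction time $T$ that bubbles at $q$ if and only if $\G(q)$ is positive semidefinite.

In that case let $N=n-2+d(q)$. There is a solution such that, uniformly in $\Omega$,
$$
w^m(x,\tau)=\Big(\frac{4(T-\tau)}{n+2}\Big)^{\frac{n-2}4}(1+o(1))\sum_{j=1}^kPU_{\tilde\mu_j(\tau),\tilde\xi_j(\tau)}(x),
$$
where $\tilde\mu_j=\tilde\beta_j|\ln(T-\tau)|^{-1/N}(1+o(1))$, $\tilde\beta_j>0$, and $\tilde\xi_j-q_j=O(\tilde\mu_j)$. In particular \eqref{rate} holds. No solution bubbling at $q$ has $\max_j\tilde\mu_j=o(|\ln(T-\tau)|^{-1/N})$.
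\end{theorem}

Existence for $d=0$ is the theorem of \cite{SWZ}, of which we give an independent proof. The case $d=1$ occurs in a ball and the case $d=2$ in a suitable annulus, see Remark \ref{ex}. When $d=2$ the points need not determine the rate.

\begin{theorem}\label{t2}
For all integers $n\ge3$ and $\ell\ge3$ there are a smooth bounded domain $\Omega\subset\R^n$, a pair $q=(q_1,q_2)$ with $d(q)=2$, and a solution of \eqref{fde} which bubbles at $q$ and satisfies \eqref{rate} with $N=n+2-\frac4\ell$.
\end{theorem}

We do not claim that Theorems \ref{t1} and \ref{t2} list all possible rates.

Let $p=1/m$. The change of variables
$$u(x,t)=\Big(\frac{n+2}{4(T-\tau)}\Big)^{\frac{n-2}4}w^m(x,\tau),\qquad t=\frac{n+2}4\ln\frac T{T-\tau},$$
turns \eqref{fde} on $(0,T)$ into the Yamabe flow
\begin{equation}\label{Y}
\partial_tu^p=\Delta u+u^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty).
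\end{equation}
We say that $u$ bubbles at $q$ if $u-\sum_jU_{\mu_j(t),\xi_j(t)}\to0$ in $L^{p+1}(\Omega)$ as $t\to\infty$, with $\mu_j\to0$ and $\xi_j\to q_j$. For such a $u$ and any $T>0$, the corresponding $w$ has extinction time $T$. Theorem \ref{t1} therefore follows from the next statement.

\begin{theorem}\label{t3}
Let $q_1,\dots,q_k\in\Omega$ be distinct. If $\rho(q)\ge0$, let $N=n-2+d(q)$.
\begin{itemize}
\item[(i)] If $\rho(q)\ge0$, then \eqref{Y} has a solution with
$$\Big\|\frac{u(\cdot,t)}{\sum_jPU_{\mu_j,\xi_j}}-1\Big\|_{L^\infty(\Omega)}\to0,\quad \mu_j=\beta_jt^{-1/N}(1+o(1)),\quad \xi_j-q_j=O(\mu_j),$$
where $\beta_j>0$. If $d(q)=0$, then $\xi_j-q_j=o(\mu_j)$.
\item[(ii)] If $\rho(q)<0$, no solution of \eqref{Y} bubbles at $q$.
\item[(iii)] If $\rho(q)\ge0$, no solution bubbling at $q$ has $\max_j\mu_j=o(t^{-1/N})$.
\end{itemize}
\end{theorem}

The matrix $\G$ and the function $\rho$ come from the elliptic theory of Bahri \cite{B} and Bahri, Li and Rey \cite{BLR}. For the Brezis--Nirenberg problem, K\"onig and Laurain \cite{KL} analyse blow-up including the case $\rho=0$. For the critical heat equation, Cort\'azar, del Pino and Musso \cite{CPM} constructed bubbling solutions when $\G$ is positive definite. Kim and Merle \cite{KM} discovered that a singular interaction matrix gives a new rate for sign-changing solutions of that equation in $\R^n$, $n\ge7$. They assume that a first variation in the positions does not vanish, so their regime is the analogue of $d=1$.

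The main case of this paper is $d=2$. There the Hessian of $\rho$ competes with a renormalized volume $V$, defined in \eqref{V}, on whose sign we assume nothing. The key fact is that this Hessian always has a positive eigenvalue, which we prove by averaging over displacements built from Clifford matrices. One positive eigenvalue gives a self-similar regime of the reduced system for every value of $V$. To pass to \eqref{Y} we use modulation, an energy estimate and a shooting argument of Wa\.zewski type, as in the multi-soliton construction of C\^ote, Martel and Merle \cite{CMM}.

Section 2 treats the Hessian of $\rho$. Section 3 contains the estimates for the approximate solution, and Section 4 the reduced system. Theorem \ref{t3}(i) is proved in Section 5, parts (ii) and (iii) in Section 6, and Theorem \ref{t2} in Section 7.

\section{The least eigenvalue of the matrix $\G$}
Put $U=U_{1,0}$ and $A=\int_{\R^n}U^p$, so that $-\Delta U=U^p$ and $-\Delta\Gamma=A\delta_0$.

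\begin{prop}\label{hess}
At every $k$-tuple $q$ of distinct points of $\Omega$, the Hessian $\nabla^2\rho(q)$ has a positive eigenvalue.
\end{prop}
\begin{proof}
Let $e$ be the positive unit eigenvector of $\G(q)$. For $X=(X_1,\dots,X_k)\in(\R^n)^k$, let $BX$ be the component of $(\nabla\G(q)[X])e$ orthogonal to $e$. The linear map $B$ has rank at most $k-1$. If $BX=0$, the eigenvector is stationary to first order in the direction $X$, so $\nabla^2\rho[X,X]=e^T\nabla^2\G[X,X]e$. Since
$$e^T\G(\xi)e=\sum_{i,j}e_ie_jH(\xi_i,\xi_j)-\sum_{i\ne j}e_ie_j\Gamma(\xi_i-\xi_j),$$
we have $e^T\nabla^2\G[X,X]e=2Q_+(X)+Q_0(X)$, where
\begin{align*}
Q_+(X)&=\sum_{i,j}e_ie_j(X_i\cdot\nabla_x)(X_j\cdot\nabla_y)H(q_i,q_j),\\
Q_0(X)&=2\sum_{i,j}e_ie_j\nabla_x^2H(q_i,q_j)[X_i,X_i]-\sum_{i\ne j}e_ie_j\nabla^2\Gamma(q_i-q_j)[X_i-X_j,X_i-X_j].
\end{align*}

The form $Q_+$ is positive definite. To see this, let $H_y$ equal $H(\cdot,y)$ in $\Omega$ and $\Gamma(\cdot-y)$ outside. Then $\sigma_y=-\Delta H_y$ is a measure on $\partial\Omega$ and $AH_y=\Gamma*\sigma_y$. Hence
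$$\int_{\R^n}\nabla H_x\cdot\nabla H_y=\int\Gamma(\cdot-x)\,d\sigma_y=AH(x,y).$$
So $AQ_+(X)$ is the Dirichlet integral of a function which equals $-\sum_je_jX_j\cdot\nabla\Gamma(\cdot-q_j)$ outside $\Omega$. For $X\ne0$ this sum is harmonic and unbounded in $\R^n\setminus\{q_1,\dots,q_k\}$, so it is constant on no open set. Thus $Q_+(X)>0$.

Take real symmetric $M\times M$ matrices $E_1,\dots,E_n$ with $E_lE_{l'}+E_{l'}E_l=2\delta_{ll'}I$. For instance, take $M=2^n$ and
$E_l=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)^{\otimes(l-1)}\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\otimes I_2^{\otimes(n-l)}$.
For $\psi\in\R^M$ and $1\le\alpha\le M$, let $T_\alpha\psi=((E_1\psi)_\alpha,\dots,(E_n\psi)_\alpha)\in\R^n$. Every symmetric $n\times n$ matrix $S$ satisfies
\begin{equation}\label{cliff}
\sum_\alpha S[T_\alpha\psi,T_\alpha\psi]=\sum_{l,l'}S_{ll'}\,E_l\psi\cdot E_{l'}\psi=|\psi|^2\operatorname{tr}S.
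\end{equation}
Given $\psi_1,\dots,\psi_k\in\R^M$, put $X^\alpha=(T_\alpha\psi_1,\dots,T_\alpha\psi_k)$. The Hessians in $Q_0$ are those of harmonic functions, so \eqref{cliff} gives $\sum_\alpha Q_0(X^\alpha)=0$. The conditions $BX^\alpha=0$, $1\le\alpha\le M$, are $M(k-1)$ linear equations in $Mk$ unknowns. Choose a nonzero solution. By \eqref{cliff} with $S=I$, some $X^\alpha$ is nonzero. Therefore
$$\sum_\alpha\nabla^2\rho[X^\alpha,X^\alpha]=2\sum_\alpha Q_+(X^\alpha)>0.\qedhere$$
\end{proof}

\begin{remark}\label{ex}
If $\Omega=-\Omega$, then $\rho(x,-x)=H(x,x)-G(x,-x)$. In the unit ball this equals $\alpha_n[(1-|x|^2)^{2-n}+(1+|x|^2)^{2-n}-(2|x|)^{2-n}]$. It has a simple zero in $|x|$, where $d=1$. In the annulus $\{a<|x|<1\}$, the minimum of $\rho(x,-x)$ is attained and is continuous in $a$. It is negative for small $a$, by convergence to the ball, and positive for $a$ near $1$. For a value of $a$ at which it vanishes, symmetry gives $d=2$ at the minimum points.
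\end{remark}

When $\rho(q)\ge0$ we fix the following notation for $\xi$ near $q$. If $d\ge1$, then $e(\xi)$ is the positive unit eigenvector of $\G(\xi)$. If $d=0$, then $e(\xi)$ is a constant positive unit vector for which $e_j(\G(q)e)_j$ does not depend on $j$. It is obtained by normalizing the minimizer of $\Lambda^T\G(q)\Lambda-\sum_j\ln\Lambda_j$ on $(0,\infty)^k$. We put
$$r_j(\xi)=e_j(\xi)(\G(\xi)e(\xi))_j,\qquad r=\sum_jr_j,\qquad g_{ij}(\xi)=e_i(\xi)e_j(\xi)G(\xi_i,\xi_j)>0.$$
In all cases $\nabla r=e^T(\nabla\G)e$. For $d\ge1$ we have $r_j=\rho e_j^2$ and $r=\rho$.

\section{The approximate solution}
\subsection{Notation and known facts}
Let $\nu=\frac{n-2}2$, so that $\nu p=\nu+2$. We write $\|\phi\|=\|\nabla\phi\|_{L^2}$, and $\|\cdot\|_*$ for the norm of $L^{2n/(n+2)}(\Omega)$, which controls that of $H^{-1}$. We use the following facts about \eqref{Y} with data $0\le u_0\in H_0^1\cap L^\infty$.
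\begin{itemize}
\item[(P1)] There is a unique weak solution. It satisfies $0\le u\le\exp(t/p)\|u_0\|_\infty$ and $u^p\in C([0,\infty);L^1)$, and $u(t)\to u_0$ in $H^1_0$ as $t\to0$. Two solutions satisfy $\|u^p(t)-\tilde u^p(t)\|_{L^1}\le\exp(t)\|u_0^p-\tilde u_0^p\|_{L^1}$. See \cite{Br,V}.
\item[(P2)] For positive times before it vanishes identically, $u$ is positive in $\Omega$ and classical up to $\partial\Omega$, and $u_t/u$ is bounded locally in time. See \cite{JX0} and \cite[Section 2]{JX1}.
\item[(P3)] Let $f=-pu_t/u$, so that $-\Delta u=(1+f)u^p$. If $u$ is obtained by rescaling at the extinction time, in particular if $u$ bubbles at $q$, then $\|f(t)\|_{L^\infty}\to0$ as $t\to\infty$ \cite[Corollary 2.7]{JX1}.
\end{itemize}
Put $J(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Omega u^{p+1}$ and $D(t)=\int_\Omega f^2u^{p+1}$. By (P2) and H\"older's inequality,
\begin{equation}\label{energy}
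\frac{d}{dt}J(u)=-\frac Dp,\qquad\|\Delta u+u^p\|_*^2\le\|u\|_{L^{p+1}}^{p-1}D.
\end{equation}

For small $\mu_j$ and $\xi$ near $q$ we write
$$U_j=U_{\mu_j,\xi_j},\quad\Lambda_j=\mu_j^\nu,\quad z=\sum_jPU_j,\quad E=\Delta z+z^p,\quad L=\Delta+pz^{p-1}.$$
Let $\DD_{jl}=\mu_j\partial_{\xi_{jl}}$ for $1\le l\le n$ and $\DD_{j,n+1}=\mu_j\partial_{\mu_j}$. Put
$$Z_{j0}=U_j,\quad Y_{j0}=PU_j,\qquad Z_{jl}=\DD_{jl}U_j,\quad Y_{jl}=\DD_{jl}PU_j\quad(1\le l\le n+1).$$
The quotients $Z_{jl}/(\nu U_j)$, $l\ge1$, are the coordinates of a stereographic projection. So $Z_{j0},\dots,Z_{j,n+1}$ are orthogonal in $L^2(\R^n,U_j^{p-1}dx)$, and $c_0=p\int_{\R^n}U_j^{p-1}Z_{jl}^2$ is the same for all $l\ge1$. Set $\kappa=A/c_0$. For $l\ge1$ we have $LY_{jl}=p(z^{p-1}Y_{jl}-U_j^{p-1}Z_{jl})$. By the maximum principle, $Y_{jl}$ and its $\DD$-derivatives are $O(PU_j)$, and $PU_j\le U_j$. If $u=z+\phi\ge0$ and $\|\phi\|_{L^{p+1}}\le1$, Taylor's formula gives
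\begin{equation}\label{nl}
\Delta u+u^p=E+L\phi+\NN,\qquad\int_\Omega|\NN|z\lesssim\|\phi\|_{L^{p+1}}^2,\qquad\|\NN\|_*\lesssim\|\phi\|_{L^{p+1}}^{\min\{p,2\}},
\end{equation}
where $\NN=u^p-z^p-pz^{p-1}\phi$. Finally, near $\xi_j$ we use the harmonic function
$$h_j=\sum_{i\ne j}\Lambda_iG(\cdot,\xi_i)-\Lambda_jH(\cdot,\xi_j).$$
It satisfies
\begin{equation}\label{h}
h_j(\xi_j)=-(\G(\xi)\Lambda)_j,\qquad\Lambda_j\nabla h_j(\xi_j)=-\tfrac12\Lambda^T\nabla_{\xi_j}\G(\xi)\Lambda.
\end{equation}

\subsection{The error of the approximation}
Expansions of the following kind go back to \cite{B,R}. We need remainders that improve as the matrix degenerates.

\begin{lemma}\label{err}
Let $\ep\to0$, $\mu_j\asymp\ep$ and $\xi\to q$. Put
$$\dd=\ep^2+\ep^{-\nu}|\G(\xi)\Lambda|+\ep^{1-2\nu}|\Lambda^T\nabla\G(\xi)\Lambda|.$$
\begin{itemize}
\item[(a)] $\|E\|_*\lesssim\ep^{\nu+1/4}\dd+\ep^{\nu+2}$, and $\|z^{p-1}Y_{jl}-U_j^{p-1}Z_{jl}\|_*\lesssim\ep^{\nu+1/4}$ for $l\ge0$. Up to $O(\ep)$, the matrix $\big(p\int z^{p-1}Y_{jl}Y_{il'}\big)$ is constant, diagonal and positive, with entries $c_0$ for $l\ge1$.
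\item[(b)] With $|R_{jl}|\lesssim\ep^{n-7/4}\dd+\ep^n$,
\begin{align*}
\int_\Omega EY_{j,n+1}&=-\nu A\Lambda_j(\G(\xi)\Lambda)_j+R_{j,n+1},\\
\int_\Omega EY_{jl}&=-\tfrac A2\mu_j\Lambda^T\partial_{\xi_{jl}}\G(\xi)\Lambda+R_{jl}\qquad(1\le l\le n).
\end{align*}
Moreover $J(z)-\frac kn\int_{\R^n}U^{p+1}$ and $\int_\Omega zU_j^{p-1}Z_{jl}$, $l\ge1$, are $O(\ep^{n-2}\dd)$.
\item[(c)] Suppose that $d(q)=2$, $\ep^{-\nu}\Lambda\to e=e(q)$ and $\dd=O(\ep^2)$. Then $|R_{jl}|\lesssim\ep^{n+1}$ and $\|LY_{jl}\|_*\lesssim\ep^{\nu+5/4}$ for $1\le l\le n$. Also $\ep^{-n}R_{j,n+1}\to c_0v_j$, where the constants $v_j$ depend only on $\Omega$ and $q$. They satisfy $c_0\sum_jv_j=\nu V$, where
\begin{equation}\label{V}
V=\lim_{\sigma\to0}\Big(\int_{\Omega_\sigma}W^{p+1}-\sum_j\int_{|x-q_j|>\sigma}\Gamma_j^{p+1}\Big),
\end{equation}
$W=\sum_je_jG(\cdot,q_j)$, $\Gamma_j=e_j\Gamma(\cdot-q_j)$ and $\Omega_\sigma=\Omega\setminus\bigcup_jB_\sigma(q_j)$.
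\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\ep+\min_j|x-\xi_j|$. We use repeatedly that $s\ge\ep$ and $\|s^{-9/4}\|_*\lesssim1$. Fix a small $\delta>0$ and let $B_j=B_\delta(\xi_j)$. Away from $\xi_i$,
\begin{equation}\label{tail}
U_i=\Lambda_i\Gamma(x-\xi_i)\big(1-\nu\mu_i^2|x-\xi_i|^{-2}+O(\ep^4)\big).
\end{equation}
So in $B_j$ we have $\chi_j:=z-U_j=h_j+\ep^{\nu+2}\psi_j$, with $\psi_j$ bounded in $C^1$. By \eqref{h}, in $B_j$,
$$U_j\asymp\ep^\nu s^{2-n},\quad U_j^{p-1}\asymp\ep^2s^{-4},\quad|\chi_j|\le\tfrac12U_j,\quad|\chi_j|\lesssim\ep^\nu\min\{1,\dd s/\ep+s^2\},$$
and
$$E=pU_j^{p-1}\chi_j+O(U_j^{p-2}\chi_j^2+\ep^{\nu+2}).$$
Outside the balls $E=O(\ep^{\nu+2})$. In $\Omega$ we have
\begin{equation}\label{ZY}
|Z_{jl}|\lesssim U_j,\qquad|Y_{jl}-Z_{jl}|\lesssim\ep^\nu.
\end{equation}
For $1\le l\le n$ these two bounds improve by the factors $\ep/(\ep+|x-\xi_j|)$ and $\ep$ respectively.

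(a) The bounds above give, throughout $\Omega$,
$$|E|\lesssim\ep^{\nu+2}(\dd\ep^{-1}s^{-3}+s^{-2}),\qquad|z^{p-1}Y_{jl}-U_j^{p-1}Z_{jl}|\lesssim\ep^{\nu+2}s^{-4}.$$
The two norm estimates follow. The error in the matrix is $O(\ep^n\int s^{-n-2})=O(\ep^{n-2})$.

(b) For $l\ge1$ write $\int EY_{jl}=I_{jl}+\int_\Omega F_{jl}$, where
$$I_{jl}=p\int_{B_j}U_j^{p-1}Z_{jl}\chi_j,\qquad F_{jl}=EY_{jl}-\mathbf 1_{B_j}\,pU_j^{p-1}Z_{jl}\chi_j.$$
Then
\begin{equation}\label{F}
|F_{jl}|\lesssim\ep^n(\dd\ep^{-1}s^{-3}+s^{-2}+s^{2-n}),
\end{equation}
and the right side has integral $O(\ep^{n-7/4}\dd+\ep^n)$. Next, $pU_j^{p-1}Z_{jl}=\DD_{jl}U_j^p$ and $\int_{\R^n}U_j^p=A\Lambda_j$. Since $h_j$ is harmonic, orthogonality of spherical harmonics yields
\begin{equation}\label{I}
\begin{aligned}
I_{j,n+1}&=\nu A\Lambda_j\big(h_j(\xi_j)+\ep^{\nu+2}\psi_j(\xi_j)\big)(1+O(\ep^2))+O(\ep^{n+1}),\\
I_{jl}&=A\mu_j\Lambda_j\,\partial_lh_j(\xi_j)(1+O(\ep^2))+O(\ep^{n+1})\qquad(1\le l\le n).
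\end{aligned}
\end{equation}
With \eqref{h} this proves both expansions. It also bounds $p\int zU_j^{p-1}Z_{jl}=I_{jl}+O(\ep^n)$. Finally, $J(z)$ is the integral of $\frac12z\sum_iU_i^p-\frac1{p+1}z^{p+1}$. This function is $O(\ep^n)$ outside the balls. In $B_j$ it equals $\frac1nU_j^{p+1}-\frac12U_j^p\chi_j$ up to the right side of \eqref{F}. The mean value property gives $\int_{B_j}U_j^p\chi_j=O(\ep^{n-2}\dd)$.

(c) Now $|\chi_j|\lesssim\ep^\nu s^2$. For $1\le l\le n$, the improved form of \eqref{ZY} gives $|F_{jl}|\lesssim\ep^{n+1}s^{1-n}$ and $|LY_{jl}|\lesssim\ep^{\nu+3}s^{-4}$. With \eqref{I} this proves the first two claims.

Put $S_i=-\nu e_i^{2/\nu}|x-q_i|^{-2}\Gamma_i$, so that $-\Delta S_i=\Gamma_i^p$ away from $q_i$. Let $\tilde W$ be $\sum_iS_i$ minus the harmonic extension of its boundary values, and let $\psi_j^*=\tilde W-S_j$. By \eqref{tail}, $\psi_j(\xi_j)\to\psi_j^*(q_j)$. By \eqref{F}, the functions $\ep^{-n}F_{j,n+1}$ are uniformly integrable. They converge almost everywhere to
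$$\nu e_j\Big(W^p-\sum_i\Gamma_i^p\Big)G(\cdot,q_j)-\mathbf 1_{B_\delta(q_j)}\,\nu p\,\Gamma_j^p(W-\Gamma_j).$$
The function $W-\Gamma_j$ is harmonic near $q_j$ and vanishes at $q_j$, because $\G(q)e=0$. Its spherical means about $q_j$ are therefore zero. Hence $\ep^{-n}R_{j,n+1}$ converges to
\begin{equation}\label{vj}
c_0v_j:=\nu Ae_j\psi_j^*(q_j)+\nu e_j\lim_{\sigma\to0}\int_{\Omega_\sigma}\Big(W^p-\sum_i\Gamma_i^p\Big)G(\cdot,q_j).
\end{equation}
With $\partial_\sigma$ the radial derivative, Green's formula gives
$$\int_{\Omega_\sigma}W\sum_i\Gamma_i^p=\sum_j\int_{\partial B_\sigma(q_j)}(W\partial_\sigma\tilde W-\tilde W\partial_\sigma W).$$
Insert $W=\Gamma_j+(W-\Gamma_j)$ and $\tilde W=S_j+\psi_j^*$. The pair $(\Gamma_j,S_j)$ contributes $\int_{|x-q_j|>\sigma}\Gamma_j^{p+1}$. The pair $(\Gamma_j,\psi_j^*)$ contributes $Ae_j\psi_j^*(q_j)+o(1)$. The pair $(W-\Gamma_j,S_j)$ contributes $0$, and the last pair $o(1)$. Summing \eqref{vj} over $j$ now gives $\nu V$.
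\end{proof}

\subsection{Linear theory}
The next lemma is standard, see \cite{B,R}.

\begin{lemma}\label{lin}
Let $\max_j\mu_j$ and $|\xi-q|$ be small. For $\phi\in H_0^1(\Omega)$ put $\phi_{jl}=\int_\Omega U_j^{p-1}Z_{jl}\phi$. Then
$$\|\phi\|\lesssim\|L\phi\|_{H^{-1}}+\sum_j\sum_{l\ge1}|\phi_{jl}|,\qquad c\|\phi\|^2\le-\langle L\phi,\phi\rangle+C\sum_j\sum_{l\ge0}\phi_{jl}^2.$$
The same holds with $L$ replaced by $\Delta+p\sum_jU_j^{p-1}$.
\end{lemma}
\begin{proof}
The two potentials differ by $o(1)$ in $L^{n/2}$. In $\dot H^1(\R^n)$ the problem $-\Delta\psi=\lambda U^{p-1}\psi$ has discrete spectrum. Its first eigenvalue is $1$, with eigenfunction $U$. Its second is $p$, with eigenspace spanned by the translations and the dilation of $U$ \cite[Appendix D]{R}.

Suppose that one of the estimates fails along a sequence with $\|\phi\|=1$. Let $\psi_j$ be weak limits of $\Lambda_j\phi(\xi_j+\mu_j\,\cdot)$. Then $\sum_j\|\psi_j\|^2\le1$ and $\int z^{p-1}\phi^2\to\sum_j\int U^{p-1}\psi_j^2$. In both cases $\limsup(-\langle L\phi,\phi\rangle)\le0$, so $p\sum_j\int U^{p-1}\psi_j^2\ge1$. In the first case each $\psi_j$ lies in the second eigenspace and is orthogonal to it, so it is zero. In the second case each $\psi_j$ is orthogonal to the first two eigenspaces, so $p\sum_j\int U^{p-1}\psi_j^2<1$. Both conclusions are contradictory.
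\end{proof}

\subsection{Convergence in relative error}
\begin{lemma}\label{rel}
If $u$ bubbles at $q$ with parameters $\mu_j,\xi_j$, then $\|u/z-1\|_{L^\infty(\Omega)}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By (P3), the zero extension of $u$ satisfies $-\Delta u\le2u^p$ for large $t$. Moser's iteration gives $u(x)\le Cs^{-\nu}\|u\|_{L^{p+1}(B_s(x))}$ whenever this norm is small. Put $y_j=(x-\xi_j)/\mu_j$ and $s(x)=\min_j|x-\xi_j|$. By elliptic estimates, $\Lambda_ju\to U(y_j)$ locally uniformly in $y_j$. Moreover, on $\Omega^R=\{x\in\Omega:\min_j|y_j|>R\}$ the function $s^2u^{p-1}$ is as small as we wish once $R$ and then $t$ are large.

Fix $\sigma\in(\frac{n+1}p,n-2)$, let $\bar\mu=\max_j\mu_j$, and put
$$\Psi=\sum_j\big(\mu_j^{\sigma-\nu}|x-\xi_j|^{-\sigma}+\bar\mu^{\sigma-\nu}|x-\xi_j|^{-1/p}\big).$$
Both exponents $\sigma$ and $1/p$ lie in $(0,n-2)$. Near $\xi_j$ the $j$th summand controls the others. Hence $-\Delta\Psi\ge cs^{-2}\Psi$. For a fixed large $R$, it follows that $\Psi$ is a positive strict supersolution of $-\Delta-(1+f)u^{p-1}$ in $\Omega^R$. Since $u\le C\Psi$ on $\partial\Omega^R$, we get $u\le C\Psi$ in $\Omega^R$. Combining this with the local convergence and $\sigma p>n+1$, we obtain
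$$|\Delta(u-z)|=\Big|(1+f)u^p-\sum_jU_j^p\Big|\le o(1)\sum_j\Big(\frac{\mu_j^{-\nu-2}}{(1+|y_j|)^{n+1}}+\frac{\bar\mu^\nu}{|x-\xi_j|}\Big).$$
By comparison with Newtonian potentials and the boundary gradient estimate, the Dirichlet potentials of the two terms in parentheses are at most $CU_j\dist(\cdot,\partial\Omega)$ and $C\bar\mu^\nu\dist(\cdot,\partial\Omega)$. On the other hand $PU_j=U_j+O(\Lambda_j)$, and $PU_j/\Lambda_j\to G(\cdot,q_j)$ in $C^1$ away from $q_j$. So Hopf's lemma gives $PU_j\ge cU_j\dist(\cdot,\partial\Omega)$. Therefore $|u-z|\le o(1)z$.
\end{proof}

\section{The reduced system}
In this section $\rho(q)\ge0$, $d=d(q)$ and $N=n-2+d$. We set $v_j=0$ if $d\le1$, and in all cases
$$v=\frac1k\sum_jv_j,\qquad\beta=\nu+\frac{7d+1}8,\qquad M(\xi)=\operatorname{diag}\big(e_1(\xi)^{1/\nu}I_n,\dots,e_k(\xi)^{1/\nu}I_n\big).$$
We describe the scales by $\ep>0$ and $b\in\R^k$, defined by
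\begin{equation}\label{coord}
k\ep^{-\nu}=\sum_j\frac{e_j(\xi)}{\Lambda_j},\qquad\Lambda_j=\frac{\ep^\nu e_j(\xi)}{1+b_j}.
\end{equation}
Thus $\sum_jb_j=0$. A dot denotes $d/dt$ and a prime denotes $\ep^{-N}d/dt$.

\subsection{Initial data and modulation}
We write $u=z+\phi$, put $a_j=\int_\Omega(u^p-z^p)Y_{j0}$, and require
\begin{equation}\label{orth}
\int_\Omega(u^p-z^p)Y_{jl}=0\qquad(1\le j\le k,\ 1\le l\le n+1).
\end{equation}
At $t=0$ we take $b=0$ and prescribe $\ep$, $\xi$ and $a$ with $|a|\le\ep^\beta$. The initial datum is
\begin{equation}\label{data}
u_0=z(1+\psi/z)^{1/p}.
\end{equation}
Here $\psi$ is the linear combination of the $Y_{jl}$, $l\ge0$, for which \eqref{orth} holds and $a$ has the prescribed value. Since $u_0^p-z^p=z^{p-1}\psi$, Lemma \ref{err}(a) shows that $\psi$ exists, is unique and has coefficients $O(|a|)$. Hence $|\psi/z|\lesssim|a|$, $u_0>0$ and $\|\phi(0)\|\lesssim\ep^\beta$.

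Let $u$ be the solution with this datum. Put $\theta_{jl}=\dot\xi_{jl}/\mu_j$ for $1\le l\le n$ and $\theta_{j,n+1}=\dot\mu_j/\mu_j$. We define $(\mu,\xi)(t)$ by the ordinary differential equation
\begin{equation}\label{ode}
\begin{gathered}
\sum_{i}\sum_{l'\ge1}\mathcal M_{jl,il'}\theta_{il'}=\int_\Omega(u\Delta Y_{jl}+u^pY_{jl})\qquad(l\ge1),\\
\mathcal M_{jl,il'}=p\int_\Omega z^{p-1}Y_{jl}Y_{il'}-\int_\Omega(u^p-z^p)\DD_{il'}Y_{jl}.
\end{gathered}
\end{equation}
This is the time derivative of \eqref{orth}, so \eqref{orth} persists. The coefficients are continuous in $u\in L^{p+1}$ and locally Lipschitz in $(\mu,\xi)$. By (P1), as long as $\mathcal M$ is invertible, $(\mu,\xi,a)$ is $C^1$ in $t$ and depends continuously on the initial values of $(\ep,\xi,a)$.

\subsection{Estimates along the flow}
Given $C_0\ge1$, let $\mathcal B$ be the set of $(\ep,\xi)$ with
\begin{align*}
&|\xi-q|\le C_0\ep&&\text{if }d\le1,\\
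&|\xi-q|\le C_0\ep^{1/C_0},\quad|\rho(\xi)|+\ep|\nabla\rho(\xi)|\le C_0\ep^2&&\text{if }d=2.
\end{align*}

\begin{prop}\label{red}
For each $C_0$ there are $K,\ep_1>0$ with the following property. As long as $(\ep,\xi)\in\mathcal B$, $\ep\le\ep_1$ and $|a|\le\ep^\beta$, the solution of \eqref{ode} can be continued, and
\begin{equation}\label{boot}
\|\phi\|\le K\ep^\beta,\qquad|b|\le\omega:=\begin{cases}\ep^{1/16}&(d=0),\\K\ep^d&(d\ge1).\end{cases}
\end{equation}
Moreover, with remainders that are uniform as $\ep\to0$,
\begin{align}
\ep'/\ep&=-\frac{\kappa\nu}k\ep^{-d}r(\xi)+v+o(1),\label{eeps}\\
\xi'&=-\frac\kappa2\ep^{2-d}M(\xi)^2\nabla r(\xi)+O(\ep^{9/8}),\label{exi}\\
\dot a&=(1-1/p)a+o(\ep^\beta).\label{ea}
\end{align}
If $d=2$, the remainder in \eqref{exi} is $O(\ep^2)$.
\end{prop}
\begin{proof}
For large $K$, \eqref{boot} holds strictly at $t=0$. By (P1) and (P2), both sides are continuous in $t$. We assume \eqref{boot} on an interval $[0,t_1]$ and show that equality cannot occur. The constants $c,C$ below do not depend on $K$. The symbols $O$ and $o$ may depend on $K$, and $\ep_1$ is chosen last.

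\emph{Step 1: the parameters.} By \eqref{coord},
$$\ep^{-\nu}\G\Lambda=\G e+O(|b|),\qquad\ep^{-2\nu}\Lambda^T\nabla\G\Lambda=\nabla r+O(|b|).$$
Hence $\dd=O(\ep^d)$, and Lemma \ref{err}(a) gives $\|E\|_*=o(\ep^\beta)$ and $\mathcal M=c_0I+O(\ep+\ep^\beta)$. By \eqref{nl}, the right side of \eqref{ode} is
$$\int EY_{jl}+O\big(\|\phi\|\,\|LY_{jl}\|_*+\|\phi\|^2\big)=\int EY_{jl}+O(\ep^{N+1/8}).$$
Here we used $\beta+\nu+\frac14=N+\frac{3-d}8$ and $2\beta=N+\frac{3d+1}4$. If $d=2$ and $l\le n$, Lemma \ref{err}(c) improves the error to $O(\ep^{N+1})$. By Lemma \ref{err}(b),(c), we obtain $|\theta|=O(\ep^N)$, both forms of \eqref{exi}, and
\begin{equation}\label{emu}
\mu_j'/\mu_j=-\kappa\nu\ep^{-N}\Lambda_j(\G\Lambda)_j+v_j+o(1).
\end{equation}
For $d=0$ the last $o(1)$ is $O(\ep^{1/8})$. In particular $\dot\ep=O(\ep^{N+1})$. So $\ep$ cannot vanish in finite time, and \eqref{ode} can be continued.

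\emph{Step 2: the ratios of the scales.} Differentiate $1+b_j=\ep^\nu e_j(\xi)/\Lambda_j$. Using \eqref{emu} and $\xi'=O(\ep)$, we find
\begin{equation}\label{eb}
b_j'=\nu(1+b_j)\Big(\frac{\ep'}\ep-v_j+o(1)\Big)+\frac{\kappa\nu^2}{\ep^d}\Big(\frac{r_j}{1+b_j}-\sum_{i\ne j}\frac{g_{ij}(b_j-b_i)}{(1+b_i)(1+b_j)}\Big).
\end{equation}
Sum over $j$. The terms with $g_{ij}$ cancel and $|r_j|\le C\ep^d$, so we obtain \eqref{eeps}. In particular $|\ep'/\ep|\le C$.

Now multiply \eqref{eb} by $b_j$ and sum. If $d\ge1$, then $\sum_jb_j=0$ gives
$$\tfrac12(|b|^2)'\le-c\ep^{-d}|b|^2+C|b|.$$
If $d=0$, then $r_j=r(q)/k+O(\ep)$ and $\sum_j\frac{b_j}{1+b_j}=-\sum_j\frac{b_j^2}{1+b_j}\le0$. So
$$\tfrac12(|b|^2)'\le\nu|b|^2\ep'/\ep+O(\ep^{1/8})|b|,\qquad\ep'/\ep\le-c.$$
In both cases, for $K$ large and $\ep_1$ small, $(|b|/\omega)'<0$ whenever $|b|=\omega$. Hence $|b|<\omega$.

\emph{Step 3: the remainder.} From \eqref{orth}, \eqref{nl} and Lemma \ref{err}(a), the quantities of Lemma \ref{lin} satisfy
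\begin{equation}\label{proj}
\phi_{j0}=a_j/p+o(\|\phi\|),\qquad\phi_{jl}=o(\|\phi\|)\quad(l\ge1).
\end{equation}
Testing \eqref{Y} with $PU_j$ gives $\dot a_j=a_j+\int EY_{j0}-\phi_{j0}+O(|\theta|)$. Since $N>\beta$, this proves \eqref{ea}.

Let $Q=J(u)-J(z)=-\int E\phi-\frac12\langle L\phi,\phi\rangle+o(\|\phi\|^2)$. By \eqref{proj}, $|a|\le\ep^\beta$ and the second estimate of Lemma \ref{lin},
$$c\|\phi\|^2-C\ep^{2\beta}\le Q\le C\|\phi\|^2+C\ep^{2\beta}.$$
The first estimate of that lemma, with \eqref{energy} and \eqref{nl}, gives $\|\phi\|^2\le CD+C\|E\|_*^2$. Also $|\frac d{dt}J(z)|\le C\|E\|_*|\theta|=o(\ep^{2\beta})$. Therefore
$$\dot Q\le-c\|\phi\|^2+C\ep^{2\beta}\le-cQ+C\ep^{2\beta}.$$
Since $\dot\ep/\ep=o(1)$ and $Q(0)\le C\ep(0)^{2\beta}$, we conclude that $Q\le C\ep^{2\beta}$. Thus $\|\phi\|\le C\ep^\beta<K\ep^\beta$ if $K$ is large.
\end{proof}

\section{Choice of the parameter functions}
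We keep the notation of Section 4. Define $y\in\R^{nk}$ by $\xi=q+\ep M(q)y$, and put
$$\Pi(y)=\frac\kappa2\lim_{\ep\to0}\ep^{-d}r(q+\ep M(q)y),\qquad\gamma(y)=\frac{n-2}k\Pi(y)-v.$$
Thus $\Pi$ is a homogeneous polynomial of degree $d$. For bounded $y$ we have $(\ep,\xi)\in\mathcal B$ with a suitable $C_0$, and \eqref{eeps}, \eqref{exi} become
\begin{equation}\label{ey}
\ep'/\ep=-\gamma(y)+o(1),\qquad y'=X(y)+o(1),\qquad X(y):=\gamma(y)y-\nabla\Pi(y).
\end{equation}
We look for a compact repelling set of $X$ on which $\gamma$ is a positive constant.

\begin{lemma}\label{block}
There are $\gamma_*,\delta_0>0$ and a polynomial map $\zeta$ from $\R^{nk}$ to a Euclidean space with the following properties.
\begin{itemize}
\item[(a)] The set $\{|\zeta|\le\delta_0\}$ is compact, and $\zeta$ has a continuous right inverse on the closed ball of radius $\delta_0$.
\item[(b)] $\gamma=\gamma_*$ where $\zeta=0$, and $\gamma\ge\gamma_*/2$ where $|\zeta|\le\delta_0$.
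\item[(c)] $X\cdot\nabla|\zeta|^2>0$ where $0<|\zeta|\le\delta_0$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case we define $\zeta$ and $\gamma_*$ and check (c). Then (a) and (b) are immediate for small $\delta_0$.

If $d=0$, then $\gamma$ is a positive constant $\gamma_*$ and $X=\gamma_*y$. Take $\zeta=y$.

If $d=1$, then $\Pi=g\cdot y$ with $g\ne0$. The field $X$ vanishes at $y_*=\sqrt{k/(n-2)}\,g/|g|$, where $\gamma=\gamma_*:=\sqrt{(n-2)/k}\,|g|$. Its derivative there is the positive definite matrix $\gamma_*(I+|g|^{-2}gg^T)$. Take $\zeta=y-y_*$.

Let $d=2$. By Proposition \ref{hess}, the largest eigenvalue $\lambda$ of $\nabla^2\Pi$ is positive. Put $S=\lambda I-\nabla^2\Pi\ge0$. Then
$$X=(\gamma-\lambda)y+Sy,\qquad\gamma=\frac\nu k\big(\lambda|y|^2-Sy\cdot y\big)-v.$$
If $\lambda+v\le0$, take $\zeta=y$ and $\gamma_*=-v$. For small $y\ne0$,
$$X\cdot y\ge\frac{\nu\lambda}k|y|^4+\Big(1-\frac\nu k|y|^2\Big)Sy\cdot y>0.$$
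If $\lambda+v>0$, write $y=y^++y^-$ with $y^+\in\ker S$ and $y^-\perp\ker S$. Take
$$\zeta=(\zeta_0,y^-),\qquad\zeta_0=\frac{\nu\lambda}k|y^+|^2-(\lambda+v),\qquad\gamma_*=\lambda.$$
Then $\gamma-\lambda=\zeta_0+O(|y^-|^2)$. Hence $X\cdot\nabla\zeta=(2(\lambda+v)\zeta_0,\,Sy^-)+O(|\zeta|^2)$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Let $\Theta(t)=(\zeta(y)/\delta_0,\,a/\ep^\beta)$, and let $\mathbb B$ be the product of the closed unit balls in these two variables. Fix a small $\ep(0)$. By Lemma \ref{block}(a) and \eqref{data}, we have a continuous family of initial data indexed by $\Theta(0)\in\mathbb B$.

While $\Theta\in\mathbb B$, the scale $\ep$ decreases by \eqref{ey} and Lemma \ref{block}(b), so Proposition \ref{red} continues to apply. By Lemma \ref{block}(c) and \eqref{ea}, whenever one of the two components of $\Theta\in\mathbb B$ has norm $1$, that norm has positive derivative. So $\Theta$ leaves $\mathbb B$ as soon as it meets $\partial\mathbb B$, and the exit time is continuous in $\Theta(0)$ wherever it is finite. If it were always finite, the exit point would define a retraction of $\mathbb B$ onto $\partial\mathbb B$. This contradicts Brouwer's theorem. Hence some solution has $\Theta(t)\in\mathbb B$ for all $t\ge0$.

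For this solution $\dot\ep\asymp-\ep^{N+1}$. Thus $\ep\to0$ and $\int^\infty\ep^Ndt=\infty$. Given $\eta>0$, for large $t$ we have $(|\zeta|^2)'\ge c(\eta)>0$ whenever $|\zeta|\ge\eta$. If $|\zeta|\ge\eta$ at one such time, $\Theta$ would therefore leave $\mathbb B$. So $\zeta\to0$ and $\gamma(y)\to\gamma_*$, which means $\frac d{dt}\ep^{-N}\to N\gamma_*$. Since $b\to0$,
$$\mu_j=e_j(q)^{1/\nu}(N\gamma_*t)^{-1/N}(1+o(1)).$$
Also $\xi-q=O(\ep|y|)$, where $y$ is bounded, and $y\to0$ if $d=0$. Finally $\|\phi\|\to0$, so $u$ bubbles at $q$. Lemma \ref{rel} completes the proof.
\end{proof}

\section{Necessity of the condition and optimality of the rate}
In this section $u$ is any solution that bubbles at $q$, extended by zero outside $\Omega$. Since $J(u)$ is bounded below, \eqref{energy} gives $\int^\infty D\,dt<\infty$. We use $\theta_{jl}$ as in Section 4 and write $\theta_j=(\theta_{jl})_{l\ge1}$.

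\subsection{The equation of a single scale}
The scales are not yet known to be comparable, so we estimate each bubble in the region where it dominates.

\begin{lemma}\label{one}
After a change of $\mu_j$ and $\xi_j$ by $o(\mu_j)$, the parameters are $C^1$ for large $t$. For $l\ge1$ they satisfy $\int uU_j^{p-1}Z_{jl}=0$ and
\begin{equation}\label{mod}
c_0\theta_{jl}=-\int_\Omega fuU_j^{p-1}Z_{jl}+O\Big(|\theta_j|\int_{\R^n}|u-U_j|U_j^p\Big).
\end{equation}
Moreover
\begin{equation}\label{scale}
\dot\mu_j/\mu_j=-\kappa\nu\Lambda_j(\G(q)\Lambda)_j+o(\Lambda_j|\Lambda|)+O(D).
\end{equation}
\end{lemma}
\begin{proof}
Fix $j$ and a small $\delta>0$. For $i\ne j$,
\begin{equation}\label{inter}
\int_{\R^n}U_iU_{\mu,\xi}^p\le\Lambda_i\int_{\R^n}\Gamma(\cdot-\xi_i)U_{\mu,\xi}^p=A\Lambda_iU_{\mu,\xi}(\xi_i).
\end{equation}
So on $\{\mu>0,\ |\xi-q_j|\le\delta\}$ the function $\int uU_{\mu,\xi}^p$ differs from
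$$\int_{\R^n}U_jU^p_{\mu,\xi}=\|U\|^2-\tfrac12\|U_j-U_{\mu,\xi}\|^2$$
by $o(1)$, uniformly and together with its $\DD$-derivatives. The latter function has a unique maximum, at $(\mu_j,\xi_j)$, and it is nondegenerate. Hence the former has a unique nondegenerate maximum at distance $o(\mu_j)$, which we take as the new $(\mu_j,\xi_j)$. It is $C^1$ in $t$ by the implicit function theorem, and $\int u\,\DD_{jl}U_j^p=0$. Differentiate this identity in $t$. Since $pu_t=-fu$ and $\int_{\R^n}U_j\DD_{jl'}\DD_{jl}U_j^p=-c_0\delta_{ll'}$, we obtain \eqref{mod}.

Put $\eta=\Lambda_j|\Lambda|$ and $R=\delta\eta^{-1/(n-2)}$. Then $R\to\infty$ and $\mu_jR\le\delta$. We pass to the variable $y=(x-\xi_j)/\mu_j$ and write $\hat u=\Lambda_ju$, $\varphi=\hat u-U$ and $Z_l=\Lambda_jZ_{jl}$. In $B_\delta(\xi_j)$ we have $z=U_j+h_j+o(|\Lambda|)$. So Lemma \ref{rel} and \eqref{h} give, for $\delta$ small,
\begin{equation}\label{pw}
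\begin{gathered}
|\varphi|\le o(1)U+C\eta\le\tfrac12U\quad\text{in }B_R,\\
\frac1{|\partial B_R|}\int_{\partial B_R}\varphi=-\Lambda_j(\G(q)\Lambda)_j+o(\eta).
\end{gathered}
\end{equation}
By Lemma \ref{rel} and \eqref{inter},
\begin{equation}\label{out}
\int_{|y|>R}(\hat u+U)U^p\lesssim\eta.
\end{equation}
In $B_R$ we have
\begin{equation}\label{loc}
-\Delta\varphi-pU^{p-1}\varphi=f\hat u^p+\hat\NN,\qquad|\hat\NN|\lesssim U^{p-2}\varphi^2\lesssim U^{p-1}(o(1)|\varphi|+\eta).
\end{equation}

Let $[\psi]^2=\int_{B_R}U^{p-1}\psi^2$, so that $\|U^{p-1}\psi\|_{H^{-1}(B_R)}\lesssim[\psi]$. Since $\int_{B_R}U^{p-1}=o(R^{n-2})$, the constant function $\eta$ has $[\eta]=o(\sqrt\eta)$. The harmonic extension $\varphi_0$ of $\varphi|_{\partial B_R}$ is $O(\eta)$. By orthogonality and \eqref{out}, $\int_{B_R}\varphi U^{p-1}Z_l=O(\eta)$ for $l\ge1$. Apply Lemma \ref{lin}, for one bubble at the centre of a ball and after scaling, to $\varphi-\varphi_0$. This gives $[\varphi]\lesssim\sqrt D+o(1)[\varphi]+o(\sqrt\eta)$, that is,
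\begin{equation}\label{wl2}
[\varphi]^2\lesssim D+o(\eta).
\end{equation}

Test \eqref{loc} with $Z-Z(R)$, where $Z=Z_{n+1}$ is radial. We obtain
$$\int_{B_R}(f\hat u^p+\hat\NN)Z=\frac{dZ}{d|y|}(R)\int_{\partial B_R}\varphi-Z(R)\int_{B_R}\Delta\varphi.$$
Here $Z(R)=O(\eta)$, and $\int_{B_R}|\Delta\varphi|\to0$ by dominated convergence. Also $|\partial B_R|\frac{dZ}{d|y|}(R)=\int_{B_R}\Delta Z\to-\nu A$. With \eqref{pw} and \eqref{wl2} it follows that
$$\int_{B_R}f\hat u^pZ=\nu A\Lambda_j(\G(q)\Lambda)_j+o(\eta)+O(D).$$
By (P3) and \eqref{out}, this integral differs from $\int f\hat uU^{p-1}Z$ by $O(\sqrt D[\varphi])+o(\eta)$. Finally, \eqref{mod} and \eqref{out} give $|\theta_j|\lesssim\sqrt D+\eta$. So the remainder in \eqref{mod} is $O((\sqrt D+\eta)([\varphi]+\eta))=O(D)+o(\eta)$. This proves \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Let $e$ be the positive unit eigenvector of $\G(q)$ and $\Sigma=\sum_je_j/\Lambda_j$. By \eqref{scale},
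$$\dot\Sigma=\kappa\nu^2\rho(q)\,e\cdot\Lambda+o(|\Lambda|)+O(D)\Sigma.$$
If $\rho(q)<0$, then $\dot\Sigma\le CD\Sigma$ for large $t$. So $\Sigma$ is bounded, which contradicts $\mu_j\to0$.
\end{proof}

\subsection{Optimality of the rate}
\begin{proof}[Proof of Theorem \ref{t3}(iii)]
Suppose that $\max_j\mu_j=o(t^{-1/N})$. If $d=0$, then \eqref{scale} gives $|\dot\mu_j/\mu_j|\le o(1/t)+CD$. So $\ln\mu_j=o(\ln t)$, a contradiction. Let $d\ge1$, and define $\ep$ and $b$ by \eqref{coord}.

\emph{Step 1: $b\to0$.} Put $\vartheta_j=e_j(q)/\Lambda_j$. Since $\G(q)e(q)=0$, \eqref{scale} reads
$$\dot\vartheta_j=\kappa\nu^2\sum_{i\ne j}g_{ij}(q)(\vartheta_j^{-1}-\vartheta_i^{-1})+o(\vartheta_{\min}^{-1})+O(D)\vartheta_j.$$
Fix $\eta>0$. At almost every large time with $\vartheta_{\max}\ge(1+\eta)\vartheta_{\min}$, we get $\frac d{dt}\ln\vartheta_{\max}\le CD$ and $\frac d{dt}\ln\vartheta_{\min}\ge-CD$. Since $\vartheta_{\max}\to\infty$, the ratio $\vartheta_{\max}/\vartheta_{\min}$ is below $1+\eta$ at arbitrarily large times $t_1$. After such a time it stays below $(1+\eta)\exp(2C\int_{t_1}^\infty D)$. Hence $b\to0$. In particular $\mu_j\asymp\ep$, and Lemma \ref{err} applies with $\dd\to0$.

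\emph{Step 2: estimates in terms of $\Xi=\sqrt D+\ep^n$.} Let $\phi=u-z$. By Lemmas \ref{one} and \ref{err}(b), $\phi_{jl}=O(\ep^{n-2}\dd)$ for $l\ge1$. So Lemma \ref{lin}, \eqref{energy} and \eqref{nl} give $\|\phi\|\lesssim\sqrt D+\ep^\nu\dd$. Since $D\to0$ and $\dd\to0$, testing \eqref{nl} with $Y_{jl}$ yields
\begin{equation}\label{test}
-\int fu^pY_{jl}=\int EY_{jl}+o(\sqrt D+\ep^{n-2}\dd)\qquad(l\ge1).
\end{equation}
The left side is $O(\sqrt D)$. Lemma \ref{err}(b) therefore gives $\ep^{n-2}\dd\lesssim\Xi$. It follows that
\begin{equation}\label{loj}
\mathcal E(t):=J(u)-\frac kn\int_{\R^n}U^{p+1}=O\big(\ep^{n-2}\dd+\|E\|_*^2+\|\phi\|^2\big)=O(\Xi).
\end{equation}
Next, $\int f(uU_j^{p-1}Z_{jl}-u^pY_{jl})=o(\Xi)$. In $B_\delta(\xi_j)$, where $u\asymp U_j$, this follows from the Cauchy--Schwarz inequality and dominated convergence in the variable $y$. The rest of $\Omega$ contributes $O(\|f\|_\infty\ep^n+\ep^\nu\sqrt D)$. So \eqref{mod}, \eqref{test} and Lemma \ref{err}(b) give $|\theta|\lesssim\Xi$ and
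$$\dot\mu_j/\mu_j=-\kappa\nu\Lambda_j(\G(\xi)\Lambda)_j+o(\Xi)+O(\ep^n).$$
Differentiating \eqref{coord} and using $e^T\G\Lambda=\rho\,e\cdot\Lambda$, we obtain
\begin{equation}\label{slow}
|\dot\xi|\lesssim\ep\,\Xi,\qquad|\dot\ep/\ep|\lesssim\ep^{n-2}|\rho(\xi)|+o(\Xi)+\ep^n.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{loj} and \eqref{energy}, $\mathcal E(t)=\frac1p\int_t^\infty D$. Since $\ep^n=o(1/t)$, \eqref{loj} also shows that $\dot{\mathcal E}\le-c\mathcal E^2$ whenever $\mathcal E\ge1/t$ and $t$ is large. Hence $\mathcal E\le C/t$, and $\int_t^{2t}\Xi\le C$ by the Cauchy--Schwarz inequality. Summing the first bound of \eqref{slow} over dyadic intervals gives $|\xi-q|=o(t^{-1/N})$. Thus
$$\ep^{n-2}|\rho(\xi)|\lesssim\ep^{n-2}|\xi-q|^d=o(1/t).$$
The second bound of \eqref{slow} now gives $\ln\ep(2t)-\ln\ep(t)\to0$. So $\ln\ep=o(\ln t)$, which contradicts $\ep=o(t^{-1/N})$.
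\end{proof}

\section{Infinitely many extinction rates}
Fix $\ell\ge3$, and let $\mathbf i,\mathbf j$ be the first two coordinate vectors. We use domains that are invariant under all coordinate reflections. Put
$$\xi(s)=((1+s)\mathbf i,-(1+s)\mathbf i),\qquad q=\xi(0),\qquad\varrho(s)=\rho(\xi(s)).$$
By symmetry, the positive unit eigenvector of $\G(\xi(s))$ is $(1,1)/\sqrt2$, and $\nabla\rho(\xi(s))=\frac12\partial_s\varrho(s)\,(\mathbf i,-\mathbf i)$.

\subsection{Construction of the domain}
\begin{lemma}\label{dom}
There is a smooth bounded domain with these symmetries for which $\varrho(s)=c_*s^\ell+O(s^{\ell+1})$ with $c_*>0$, and $V>0$.
\end{lemma}
\begin{proof}
Fix a ball $B$ centred at $0$, of radius at least $2$, so large that $g_0=G_B(\mathbf i,-\mathbf i)-H_B(\mathbf i,\mathbf i)>0$.

\emph{Step 1: a model function.} Let $F(x)=2\alpha_n(1+x^2)^{2-n}$ for $x\in\R$. Let $\mathcal J(\sigma)\in\R^{\ell+1}$ list the derivatives of orders $0,\dots,\ell$ of $F(\cdot-\sigma)$ at $0$. The components of $\mathcal J$ are linearly independent, since they decay at different rates. Also $\int_\R\mathcal J\,d\sigma$ is a positive multiple of $(1,0,\dots,0)$. So a linear functional which is nonnegative on every $\mathcal J(\sigma)$ and nonpositive on $(1,0,\dots,0)$ must be zero. Hence $(g_0,0,\dots,0)$ is an interior point of the convex cone generated by the $\mathcal J(\sigma)$. The same holds for $P=(g_0,0,\dots,0,\eta)$ with $\eta>0$ small. We can therefore write $P=\sum_i\bar c_i\mathcal J(\sigma_i)$, with finitely many distinct $\sigma_i$, all $\bar c_i>0$, and the $\mathcal J(\sigma_i)$ spanning $\R^{\ell+1}$.

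\emph{Step 2: the holes.} Let $c$ lie in a small closed ball around $\bar c$, and let $\delta>0$ be small. For each $i$, remove from $B$ the four closed balls with centres $\pm(1+\delta\sigma_i)\mathbf i\pm\delta\mathbf j$ and radius $c_i^{1/(n-2)}\delta^2$. Call the resulting domain $\Omega$, and denote the centres and radii of all the holes by $x_\iota$ and $R_\iota$. We claim that
\begin{equation}\label{green}
G(x,y)=G_B(x,y)-\alpha_n^{-1}\sum_\iota R_\iota^{n-2}G_B(x,x_\iota)G_B(x_\iota,y)+O(\delta)
\end{equation}
when $x$ and $y$ are at distance at least $\delta/2$ from the centres. Indeed, the remainder is harmonic in $x\in\Omega$ and vanishes on $\partial B$. On the boundary of the $\iota$th hole we have $G_B(x,y)=G_B(x_\iota,y)+O(\delta^{3-n})$. There the $\iota$th term of the sum, with its factor $\alpha_n^{-1}$, is $G_B(x_\iota,y)+O(1)$, and the other terms are $O(1)$. By the maximum principle, the remainder is at most $C\delta^{3-n}\sum_\iota R_\iota^{n-2}|x-x_\iota|^{2-n}$ in absolute value. This proves \eqref{green}.

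The remainder is harmonic in $y$ as well, so \eqref{green} can be differentiated at scale $\delta$ along the first axis. Since $\rho(x,-x)=H(x,x)-G(x,-x)$, we obtain
$$\varrho(\delta\sigma)+g_0\to\sum_ic_iF(\sigma-\sigma_i)\quad\text{in }C^\ell([-1,1])\text{ as }\delta\to0,$$
uniformly in $c$. The $\ell$-jet at $0$ of the left side is continuous in $c$. That of the right side is a surjective linear function of $c$, equal to $P$ at $\bar c$. By Brouwer's theorem, for every small $\delta$ there is a $c$ for which the left side has jet $P$. With this choice $\varrho$ has the required form, and $d(q)=2$.

\emph{Step 3: the sign of $V$.} Extend $W$ by zero in the holes. Then $W-\Gamma_1$ is subharmonic in $B_{1/2}(q_1)$ and vanishes at $q_1$. So its mean $m_\delta(\sigma)$ over $\partial B_\sigma(q_1)$ is nonnegative. By \eqref{green} and the mean value property, $m_\delta(\sigma)\to g_0/\sqrt2$ as $\delta\to0$, for each fixed $\sigma\in(0,\frac12)$. In \eqref{V}, discard the integral of $W^{p+1}$ outside the two balls $B_{1/2}(q_j)$. Inside them use $W^{p+1}\ge\Gamma_j^{p+1}+(p+1)\Gamma_j^p(W-\Gamma_j)$. This gives
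$$V\ge-C+C^{-1}\int_0^{1/2}m_\delta(\sigma)\sigma^{-3}\,d\sigma,$$
with $C$ depending only on $n$. By Fatou's lemma the right side tends to $+\infty$ as $\delta\to0$.
\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem \ref{t2}]
Take the domain of Lemma \ref{dom}, so that $d(q)=2$ and $v>0$. We use the data \eqref{data} with $\xi=\xi(s)$ and $a_1=a_2$. These data are invariant under the coordinate reflections. By uniqueness for \eqref{Y} and \eqref{ode}, the relations $\xi=\xi(s)$, $b=0$ and $a_1=a_2$ persist. Put
$$\zeta=\frac{\kappa\nu}2\ep^{-2}\varrho(s)-v,$$
and consider the region $0<s\le s_0$, $|\zeta|\le v/2$, $|a|\le\ep^\beta$, with $s_0$ small. There $\ep^2\asymp s^\ell$ and $\partial_s\varrho\asymp s^{\ell-1}$. Since $\ell>2$, we have $\ep^2\ll\partial_s\varrho\ll\ep$. So $(\ep,\xi)\in\mathcal B$ for a suitable $C_0$. Proposition \ref{red}, with the remainder $O(\ep^2)$ in \eqref{exi}, gives
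\begin{equation}\label{last}
s'=-c_1s^{\ell-1}(1+o(1)),\qquad\ep'/\ep=-\zeta+o(1),\qquad\zeta'=(\zeta+v)(2\zeta+o(1)).
\end{equation}
Here $c_1>0$ and the prime is $\ep^{-n}d/dt$. Thus $s$ decreases. It cannot vanish in finite time, because $\ep$ cannot. By \eqref{last} and \eqref{ea}, the faces $|\zeta|=v/2$ and $|a|=\ep^\beta$ are crossed strictly outwards.

Fix $s(0)=s_0$, and let $(\zeta,a_1/\ep^\beta)$ at $t=0$ range over the corresponding rectangle. The retraction argument of Section 5 yields a solution that stays in the region for all time. For it, $\dot s\asymp-s^{n\ell/2+\ell-1}$, so $s\to0$ and $\ep\to0$. Since $\ep'/\ep$ is bounded, $\int^\infty\ep^ndt=\infty$. As in Section 5, the last equation of \eqref{last} then forces $\zeta\to0$. Hence
$$\ep^2=c_2s^\ell(1+o(1)),\qquad\dot s=-c_3s^{\frac{(n+2)\ell}2-1}(1+o(1)),$$
with $c_2,c_3>0$. Integration gives $\ep=c_4t^{-1/(n+2-4/\ell)}(1+o(1))$ with $c_4>0$. Since $\|\phi\|\to0$, the solution bubbles at $q$. By Lemma \ref{rel}, $\|u\|_{L^\infty}=\alpha_n\mu_1^{-\nu}(1+o(1))$, where $\mu_1^\nu=\ep^\nu/\sqrt2$. Returning to $w$, we obtain \eqref{rate} with $N=n+2-4/\ell$.
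\end{proof}

\end{document}
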